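# On the Communication Cost of Distributed Linearly Separable Computation in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed linearly separable computation, a master wants $K_c$ linear combinations of $K$ messages from $N$ workers. Any $s=N-N_r$ workers may straggle, and each worker computes $\frac KN(s+m)$ messages. For $K_c=1$ the optimal communication cost is $N_r/m$. For general $K_c$, the cyclic assignment multiplies this cost by a factor of order $\min\{K_c,Km/N\}$, and the optimum over all assignments was left open.

This paper shows that the factor is not fundamental. For any fixed $K/N$, $K_c$, $s$ and $m$ with $s+m\ge2$, and all sufficiently large $N$, the optimal cost over all assignments and all codes lies between $N_r/m$ and $4.5N_r/m$. The constant improves to $1+m/s$ when $m\le s$. Thus two copies of each dataset suffice to compute any number of linear combinations at a constant times the cost of one. When $s+m$ is at least logarithmic in $K_c$, a quasi-polynomial number of workers is enough. The assignment must be chosen carefully: with two randomly placed copies, real linear codes can lose a factor of order $\sqrt{K_c}$.

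## I. Introduction

Large computations are routinely spread over many workers. Two obstacles limit the resulting speed-up: some workers answer late, and all answers must pass through the link to the master. Assigning each dataset to several workers, and coding the answers, helps with both. The basic question is how much communication a given amount of redundant computation can save.

This paper considers the formulation of Wan, Sun, Ji and Caire [1], [2]. Each of $K$ datasets produces a message, and the master wants $K_c$ linear combinations of the messages. Each of the $N$ workers is assigned $M=\frac KN(N-N_r+m)$ datasets, and the answers of any $N_r$ workers must suffice. The communication cost is the total length of these answers, measured in messages.

The case $K_c=1$ is gradient coding [3]–[5], with cost $N_r/m$. For general $K_c$, most results concern the cyclic assignment. A converse for it was proved in [1], and schemes meeting it within a factor of 2 were given in [1], [6], with decodability partly verified by computer. Cyclic networks without stragglers are treated in [7], assignments fixed in advance in [8], and deterministic demands in [9]. Namboodiri, Peter, Malak and Elia [10] optimize over all assignments, for linear schemes without stragglers that do not split messages. In both [1] and [10], the cost provably grows linearly in $K_c$ while $K_c\le K/N$. Whether this growth is inherent, when neither the assignment nor the code is restricted, is the subject of this paper.

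### Contributions

- We determine the unrestricted optimal cost of large networks within a factor of $4.5$, for every $K/N$, $K_c$, $s$ and $m$. Whenever there is any redundancy, its order is $N_r/m$, independently of $K_c$. The factor tends to 1 as $s/m$ grows.
- If $s+m\ge C\log(2K_c)$, essentially the same cost is achieved once $N\ge M^{C\log^2(2K_c)}$.
- For two copies of each dataset, we prove a converse for real linear codes with arbitrary message splitting. It shows that expanding assignments, including random ones, cannot achieve this gain.

The scheme combines three known ideas in a new way. It uses the polynomial gradient codes of [4], [5]. It matches packets to transmissions as in the coded caching scheme of Maddah-Ali and Niesen [11], although no node here has a cache. Its decoding spreads from a small seed, as in spatially coupled codes [12].

### Paper Organization

Section II gives the model, and Section III states the results. Section IV proves the general converse. Section V describes the computing scheme, and Section VI constructs the assignments it needs. Section VII concludes. The converse for expanding assignments is in the Appendix.

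### Notation Convention

We write $[n]=\{1,\dots,n\}$. Logarithms are natural. A *coupling* of two distributions is a joint distribution having them as marginals. The *girth* of a graph is the length of its shortest cycle.

## II. System Model

### A. Problem formulation

We use the $(K,N,N_r,K_c,m)$ problem of [1], where $N$ divides $K$ and $m\in[N_r]$. Put
$$\kappa=K/N,\qquad s=N-N_r,\qquad d=s+m,\qquad M=\kappa d .$$
The messages $W_1,\dots,W_K$ are independent and uniform over $\mathbb F_q^L$. The demand matrix $\mathbf F\in\mathbb F_q^{K_c\times K}$ is uniformly random and known to everyone. The master wants $\mathbf F[W_1;\dots;W_K]$.

*Data assignment phase.* Each worker receives at most $M$ datasets. The choice may depend on $\mathbf F$. Let $\mathcal H_k$ be the set of workers holding dataset $k$. The average of $|\mathcal H_k|$ is at most $d$.

*Computing phase.* Worker $a$ sends $\ell_a$ symbols, which are an arbitrary function of $\mathbf F$ and of its messages.

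*Decoding phase.* The master must decode from every set $\mathcal A$ of $N_r$ workers, with error probability vanishing as $L\to\infty$ and then $q\to\infty$.

The communication cost is $R=\max_{\mathcal A}\sum_{a\in\mathcal A}\ell_a/L$. Its optimum is $R^\star$, and its optimum under the cyclic assignment is $R^\star_{\rm cyc}$.

### B. Review of existing results

*1) Cyclic assignment.* For $K_c\le\kappa(N_r-m+1)$, Theorem 1 of [1] gives
$$R^\star_{\rm cyc}\ \ge\ \frac{N_rK_c}{m+\lceil K_c/\kappa\rceil-1}\ \ge\ \frac{N_r}{m}\cdot\frac{\min\{K_c,\kappa m\}}2 .\tag{1}$$

*2) Polynomial gradient codes* [4], [5]. Consider $N_0$ workers, with each dataset held by exactly $d$ of them. Fix $m'\le m$ and distinct field elements $\alpha_1,\dots,\alpha_{N_0}$. Let $z_k(x)=\prod_{a\notin\mathcal H_k}(x-\alpha_a)$.

In one *round*, each dataset $k$ supplies a string computed from $W_k$, all strings having the same length. The string is cut into $m'$ pieces, which are the coefficients of a polynomial $V_k(x)$ of degree less than $m'$. Worker $a$ sends
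$$\sum_k z_k(\alpha_a)V_k(\alpha_a).$$
Only its own datasets appear in this sum. We call the $k$-th term the *contribution* of dataset $k$ at worker $a$. Polynomial interpolation gives two properties.

- **(P1)** Despite $s$ stragglers, the master recovers all $N_0$ answers, because $\sum_kz_kV_k$ has degree less than $N_0-d+m'\le N_0-s$.
- **(P2)** The contributions of dataset $k$ at any $m'$ of its workers determine $V_k$ linearly. They can also be given arbitrary values by the choice of $V_k$.

## III. Main Results

We first give a converse valid for every assignment. It is a routine extension of the gradient coding bound [4], [5] to nonlinear codes and unequal answer lengths.

**Theorem 1.** For all parameters, $R^\star\ge N_r/m$.

For $d\ge2$, define
$$m_0=\min\{m,\lfloor d/2\rfloor\},\qquad \rho=\frac1{m_0}+\frac1{d-m_0}.$$
Note that $\rho$ depends on neither $K_c$ nor $\kappa$. The next theorem is the main result.

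**Theorem 2.** Fix $\kappa$, $K_c$, $s$ and $m$ with $d\ge2$. For all sufficiently large $N$,
$$R^\star\le\rho N_r .$$

The threshold on $N$ in our proof of Theorem 2 is enormous. Logarithmic replication makes it quasi-polynomial.

**Theorem 3.** For every $\eta>0$ there is a constant $C$, depending only on $\eta$, such that
$$d\ge C\log(2K_c)\quad\text{and}\quad N\ge M^{C\log^2(2K_c)}$$
imply $R^\star\le(1+\eta)\rho N_r$.

Both schemes are linear and have zero error. Their assignments do not depend on $\mathbf F$. They work for every $\mathbf F$, over every field with at least $N$ elements, including $\mathbb R$.

Comparing the bounds gives the optimality result.

**Theorem 4.** Fix $\kappa$, $K_c$, $s$ and $m$ with $d\ge2$. For all sufficiently large $N$,
$$1\ \le\ \frac{R^\star}{N_r/m}\ \le\ \begin{cases}1+m/s,& m\le s,\\[2pt] 9/2,& m>s.\end{cases}$$
Under the conditions of Theorem 3, the same holds with the right side multiplied by $1+\eta$.

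Indeed, if $m\le s$ then $m\rho=1+m/s$. Otherwise $m\rho\le d^2/(\lfloor d/2\rfloor\lceil d/2\rceil)\le9/2$.

The condition $d\ge2$ cannot be removed. When $d=1$ the workers hold disjoint data, so each must send $\min\{K_c,\kappa\}$ messages and $R^\star=N\min\{K_c,\kappa\}$.

By (1), the cyclic assignment is suboptimal in large networks by a factor of at least $\min\{K_c,\kappa m\}/9$. The table lists some values of $R/N_r$ for $K_c=100$ and large $N$.

| $(\kappa,s,m)$ | Cyclic converse (1) | Theorem 2 | Theorem 1 |
|---|---|---|---|
| $(100,1,1)$ | 100 | 2 | 1 |
| $(100,10,1)$ | 100 | 1.1 | 1 |
| $(1,0,100)$ | 0.50 | 0.04 | 0.01 |

For $d=2$, an assignment with two copies of each dataset is a graph whose vertices are workers and whose edges are datasets. Cut-set considerations suggest using an expander. For real linear codes this is the wrong choice.

**Theorem 5.** Let $d=2$. Suppose that the edges of the assignment graph split into $K_c$ regular spanning subgraphs, and that the normalized adjacency matrix of each has second largest eigenvalue at most $\lambda$, where $\lambda\ge0$. If almost every $\mathbf F\in\mathbb R^{K_c\times K}$ has a real linear scheme on this assignment, with any $L$ and cost at most $R$, then
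$$R\ \ge\ \frac{N_r}{2\lambda+10/\sqrt{K_c}} .$$

For example, take the union of $M$ independent random perfect matchings, where $K_c$ divides $M$ and $M\ge K_c^2\ge9$. By Friedman's theorem [14], the hypothesis holds with $\lambda=2/\sqrt{K_c}$ with high probability as $N\to\infty$. The cost is then at least $N_r\sqrt{K_c}/14$. With the same parameters, the assignment of Theorem 2 achieves $2N_r$.

## IV. Proof of Theorem 1

Take an achievable scheme with $q$ and $L$ large. There is a matrix $\mathbf F$ with no zero column for which the conditional error probability is below $1/2$ for every $\mathcal A$. Fix this matrix and its assignment.

Fix a dataset $k$ and a responding set $\mathcal A$. Choose values of the other messages for which decoding succeeds with probability above $1/2$. The task then takes $q^L$ equally likely values, and only the answers from $\mathcal H_k\cap\mathcal A$ vary. If these had fewer than $L$ symbols, the success probability would be at most $1/q$. Hence
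$$\sum_{a\in\mathcal H_k\cap\mathcal A}\ell_a\ge L .$$

In particular $d_k:=|\mathcal H_k|>s$. Letting the $s$ longest answers in $\mathcal H_k$ straggle gives
$$\sum_{a\in\mathcal H_k}\ell_a\ge \frac{d_k}{d_k-s}L .$$
The function $t/(t-s)$ is convex and nonincreasing for $t>s$, and the average of the $d_k$ is at most $d$. Therefore
$$M\sum_a\ell_a\ \ge\ \sum_k\sum_{a\in\mathcal H_k}\ell_a\ \ge\ \frac{Kd}{m}L .$$
The average answer length is thus at least $L/m$. The $N_r$ longest answers give $R\ge N_r/m$. $\square$

## V. The Computing Scheme

We begin with an example.

**Example 1.** Let $(K,N,N_r,K_c,m)=(16,8,7,2,1)$. By (1), $R^\star_{\rm cyc}\ge14$.

*Data assignment phase.* Arrange the datasets in a $4\times4$ array. Each row and each column is held by one worker.

*Computing phase.* Split $W_{ab}$ into six packets $W_{ab,\mathcal S}$, indexed by the pairs $\mathcal S$ of columns. There is one round for each triple $\mathcal T$ of columns. In it, each dataset $(a,b)$ with $b\in\mathcal T$ supplies $W_{ab,\mathcal T\setminus\{b\}}$, and each worker sends the sum of what its datasets supply. The row sums and column sums have the same total, so one missing answer can be recovered.

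Fix a pair $\mathcal S$ and a column $b\notin\mathcal S$. The answer of row $a$ in round $\mathcal S\cup\{b\}$ equals $W_{ab,\mathcal S}$ plus packets from the columns in $\mathcal S$. Hence the part of the task indexed by $\mathcal S$ equals a combination of the answers, plus one correction from each column in $\mathcal S$.

Each correction has $K_c=2$ packets, and each column lies in three pairs. So six more rounds, in which every dataset supplies its term of a correction packet, deliver all corrections as column sums.

*Performance.* Each worker sends ten packets of length $L/6$, so $R=35/3<14$. $\square$

In this example the master decodes as if it knew the messages in a *seed set*, and the datasets of that set later cancel the resulting error. Only the cost of this cancellation depends on $K_c$. The aim is therefore to make the seed set very sparse while keeping a constant fraction of the datasets active in each round. To do so, we let decoded packets help decode further packets.

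**Definition 1.** A *design* consists of a finite set $\mathcal K$, partitions $\Pi_1,\dots,\Pi_n$ of $\mathcal K$ into blocks of size $M$, an integer $h\ge1$, and two random subsets of $\mathcal K$ whose distributions have rational probabilities:

- an *active set* $\mathcal T$, with $\Pr[k\in\mathcal T]=p>0$ for every $k$;
- a *seed set* $\mathcal S$, which meets each given block of $\Pi_1$ with probability at most $\varepsilon$.

Given values of $\mathcal T$ and $\mathcal S$, call the elements of $\mathcal T\cap\mathcal S$ *resolved*. Then repeatedly call $k\in\mathcal T$ resolved if, for at least $h$ indices $l$, all other members of $\mathcal T$ in the $\Pi_l$-block of $k$ are already resolved.

An element $k$ is *good* if the distribution of $\mathcal T$ conditioned on $k\in\mathcal T$ can be coupled with the distribution of $\mathcal S$ so that $k$ is always resolved. Otherwise it is *bad*. The coupling may depend on $k$.

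**Lemma 1.** Suppose that at most a fraction $\beta$ of the elements of a design are bad. Let $g$ be a positive integer with $ng\le d$ and $hg\le m$, and put $N_0=|\mathcal K|/\kappa$. Then for every $N\ge N_0$,
$$R^\star\ \le\ N_r\left(\frac1{phg}+\frac{\varepsilon K_c}{g}\right)+\frac{(\beta N+2N_0)M}{m}.\tag{2}$$

*Proof.* We first build a cluster of $N_0$ workers whose datasets are indexed by $\mathcal K$. We take $L$ divisible enough for all the splittings below. Padding handles the other large values of $L$.

*Data assignment phase.* Give each block of $\Pi_2,\dots,\Pi_n$ to $g$ workers, and each block of $\Pi_1$ to $d-(n-1)g\ge g$ workers. Each worker holds exactly one block. Every dataset is then held by $d$ workers, and there are $d|\mathcal K|/M=N_0$ workers. All rounds use the code of Section II-B with $m'=hg$.

*Computing phase.* For each good $k$, the admissible couplings form a nonempty rational polytope, so we may choose a rational one. Clearing denominators gives a list $\mathcal S_1,\dots,\mathcal S_P$ of seed sets and a list of $P/p$ active sets, with the prescribed frequencies. Each $k$ belongs to exactly $P$ entries of the second list. For good $k$, the coupling becomes a bijection between these entries and $[P]$, such that $k$ is resolved in every matched pair.

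Split each $W_k$ into packets $W_{k,1},\dots,W_{k,P}$.

*Step 1.* Run one round for each entry $\mathcal T$ of the second list. A good dataset $k\in\mathcal T$ supplies $W_{k,j}$, where $j$ is matched to this entry by the bijection of $k$. All other datasets supply zero. Each worker sends $L/(phg)$ symbols in total.

*Step 2.* Send each bad message in full, by a $[d,m]$ Reed–Solomon code across its $d$ workers. This takes $dL/m$ symbols per bad dataset and tolerates $s$ stragglers.

*Step 3.* By (P1), the master knows all answers of Step 1. Fix $j$ and a round with active set $\mathcal T$. We claim that if $k$ is resolved for $(\mathcal T,\mathcal S_j)$, then the string it supplied in that round is a linear function of these answers and of $(W_i)_{i\in\mathcal S_j}$.

This is clear for $k\in\mathcal S_j$. Otherwise, use induction on the order of resolution. In $h$ blocks of $k$, the strings of all other datasets are already such functions. Subtracting their contributions leaves the contributions of $k$ at $hg$ distinct workers. By (P2) these determine its string, which proves the claim.

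Applying the claim to the round matched with $j$ expresses $W_{k,j}$ in this way, for every good $k$. The bad packets are known from Step 2. Hence
$$\mathbf F[W_{k,j}]_{k\in\mathcal K}=(\text{a linear function of the answers})+\sum_{i\in\mathcal S_j}C_{i,j},\tag{3}$$
where $\mathbf F$ is restricted to the columns of the cluster. Each correction $C_{i,j}$ is a linear function of $W_i$ alone and has $K_cL/P$ symbols. Put $C_{i,j}=0$ for $i\notin\mathcal S_j$.

Let $\mathcal B$ be a block of $\Pi_1$. Each $i\in\mathcal B$ concatenates its $C_{i,j}$ over the at most $\varepsilon P$ indices $j$ for which $\mathcal S_j$ meets $\mathcal B$. The result has at most $\varepsilon K_cL$ symbols. Pad all these strings to a common length and cut each into $g$ parts.

Now run one more round. By (P2), dataset $i$ can make these parts its contributions at $g$ fixed workers of $\mathcal B$. Those workers hold only $\mathcal B$, so their answers give $\sum_{i\in\mathcal B}C_{i,j}$ for every $j$. Each worker sends at most $\varepsilon K_cL/g$ symbols in this round.

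*Decoding phase.* The master recovers all answers of the last round by (P1). It adds the block sums over $\Pi_1$ and evaluates (3) for every $j$.

*Performance.* Use $\lfloor N/N_0\rfloor-1$ disjoint clusters. The number of remaining workers is at least $N_0\ge d$ and less than $2N_0$. Assign the remaining datasets to them cyclically and send these messages as in Step 2, which costs $M/m$ per worker. Every part tolerates $s$ stragglers, and the master adds the results of the parts. The bad datasets cost at most $\beta Kd/m=\beta NM/m$ in total. This proves (2). $\square$

**Remark 1.** The value of $\rho$ has a simple explanation. Take $n=d$ and $g=1$. A dataset is resolved by $h$ of its workers and then helps the other $d-h$. A worker needs a fraction $p$ of its datasets to be known and then serves the rest. So decoding can sustain itself over arbitrarily many steps when $(d-h)(1-p)\ge hp$. At equality, $1/(ph)=1/h+1/(d-h)$. The next section builds an assignment on which this happens.

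## VI. Proofs of Theorems 2 and 3

### A. Proof of Theorem 2

Put $n=d$, $g=1$, $h=m_0$ and $w=\kappa(d-h)$, so that $1\le w\le M-1$. Let $J\ge2$ be an integer to be chosen at the end.

A *frame* is a finite set of points with $d$ partitions into blocks of size $M$. We build one frame for the seeds and one for the active sets. We then pass to a common cover of the two, a standard device for regular graphs [13].

*Step 1: two frames.* The *layered frame* has points $(i,c,t)\in\mathbb Z_J\times\mathbb Z_d\times[\kappa]$. Such a point $x$ has *level* $i$ and index set $I(x)=\{c+1,\dots,c+h\}$, read modulo $d$. Partition $l$ has one block for each $i\in\mathbb Z_J$. This block consists of

- the $\kappa h$ points $x$ of level $i$ with $l\in I(x)$, and
- the $w$ points $x$ of level $i-1$ with $l\notin I(x)$.

The *marked frame* has $M$ points, of which $w+1$ are marked. Each of its partitions has a single block.

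Every finite graph has a finite cover of arbitrarily large girth, since free groups are residually finite. Replace the point–block incidence graph of each frame by a finite cover of girth greater than $4J$. Lift the levels, index sets, marks and partition indices. The composition of every block is unchanged.

Next, replace each frame by a disjoint union of copies of itself, one for each way of choosing a cyclic order on every block. Call the results $\mathcal X$ (layered) and $\mathcal Y$ (marked). Choosing a uniform point of either amounts to choosing a uniform point of the cover and independent uniform cyclic orders.

*Step 2: the design.* Let $\pi_l$ be the permutation of $\mathcal X\sqcup\mathcal Y$ that moves each point to its successor in its $l$-th block. It has order $M$. Let $\mathcal K$ be the finite group generated by $\pi_1,\dots,\pi_d$, acting on the right. Let $\Pi_l$ be its partition into the cosets $k\langle\pi_l\rangle$.

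For uniform $x\in\mathcal X$ and $y\in\mathcal Y$, define
$$\mathcal S=\{k: xk\text{ has level }0\},\qquad \mathcal T=\{k: yk\text{ is marked}\}.$$
For fixed $k$, the points $xk$ and $yk$ are uniform. Hence $p=(w+1)/M$. A fraction $2/J$ of the blocks in the first partition of $\mathcal X$ contain a point of level $0$, so we may take $\varepsilon=2/J$. Also, every coset $k\langle\pi_l\rangle$ contains exactly $w+1$ elements of $\mathcal T$.

We show that every element is good. Replacing $(x,y)$ by $(xk,yk)$ translates $\mathcal S$ and $\mathcal T$ on the left by $k^{-1}$, and this preserves the partitions. So it suffices to treat the identity. Conditioning on the identity being in $\mathcal T$ makes $y$ a uniform marked point.

*Step 3: patterns.* A *word* is a sequence $u=(l_1,e_1)\cdots(l_t,e_t)$ with $l_i\in[d]$, $l_i\ne l_{i+1}$ and $e_i\in[M-1]$. It represents the group element $\pi_{l_1}^{e_1}\cdots\pi_{l_t}^{e_t}$.

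A *pattern* is a tree of words grown from the empty word as follows. For each word $u$ of length less than $J$ in the tree, and each $l$ other than the last index of $u$, choose a $w$-subset $E(u,l)$ of $[M-1]$. Then add the children $u(l,e)$ for $e\in E(u,l)$. The *uniform pattern* makes all these choices independently and uniformly.

A marked point $y$ defines a pattern $\mathcal P(y)$ by
$$E(u,l)=\{e\in[M-1]: yu\pi_l^e\text{ is marked}\}.$$

A point $x\in\mathcal X$ defines a random pattern $\mathcal P(x)$, in which some words are *essential*. The empty word is essential. Suppose that $u$ is essential, $xu$ has nonzero level, and $l\in I(xu)$. Then put
$$E(u,l)=\{e\in[M-1]:\ xu\pi_l^e\text{ is one level below }xu\},$$
and declare these $w$ children essential. Such a child $v$ has $l\notin I(xv)$, so this rule never repeats an index consecutively. Choose every other $E(u,l)$ uniformly, with fresh randomness. Writing the levels as $0,\dots,J-1$ shows that essential words have length less than $J$.

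Both $\mathcal P(x)$, for uniform $x$, and $\mathcal P(y)$, for uniform marked $y$, are distributed as the uniform pattern. To see this, fix the underlying point of the cover and grow the pattern breadth first. The blocks examined are ends of distinct non-backtracking walks of length less than $2J$ in the incidence graph. By the girth condition they are distinct. So the cyclic order of each examined block is independent of the past, and it places the $w$ relevant points at a uniform $w$-subset of $[M-1]$.

We can therefore couple $x$ and $y$ so that $\mathcal P(x)=\mathcal P(y)$.

*Step 4: resolution.* Under this coupling, every word of the pattern represents an element of $\mathcal T$. We show that every essential word $u$ represents a resolved element, by induction on the level of $xu$.

At level $0$, the element lies in $\mathcal S$. At a positive level, take any of the $h$ indices $l\in I(xu)$. The coset $u\langle\pi_l\rangle$ contains exactly $w+1$ elements of $\mathcal T$. These must be $u$ and its $w$ essential children with index $l$, and the children are resolved by induction. Hence $u$ is resolved.

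The empty word is essential, so the identity is good. Thus $\beta=0$.

*Step 5: cost.* Lemma 1 gives
$$R^\star\le N_r\left(\frac{\kappa d}{(\kappa(d-h)+1)\,h}+\frac{2K_c}{J}\right)+\frac{2N_0M}{m}.$$
The first fraction is strictly less than $d/(h(d-h))=\rho$. Choose $J$ so that the whole bracket is less than $\rho$. This fixes $N_0$ independently of $N$, and so $R^\star\le\rho N_r$ for all large $N$. $\square$

### B. Proof of Theorem 3

*Step 1: parameters.* Fix a rational $\theta\in(0,1/8]$. Let $n$ be the least integer with
$$n\ge2/\theta^2\qquad\text{and}\qquad nK_ce^{-2\theta^2n}\le\theta .$$
Then $n=O_\theta(\log(2K_c))$. By taking $C$ large, we may assume $d\ge n/\theta$ and $N\ge M^{6n^2}$. Put
$$\alpha=\frac{m_0}{d}\le\frac12,\quad g=\min\big\{\lfloor d/n\rfloor,\ \max\{1,\lfloor\theta m_0\rfloor\}\big\},\quad h=\lfloor m_0/g\rfloor,\quad p=1-\alpha-2\theta .$$
Then $ng\le d$ and $(1-\theta)m_0\le hg\le m_0$.

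Moreover $h\le(\alpha+\theta)n$. Indeed, if $g=\lfloor d/n\rfloor$, then $g\ge(1-\theta)d/n$, so $h\le\alpha n/(1-\theta)\le(\alpha+\theta)n$. Otherwise $g\ge\theta m_0/2$, so $h\le2/\theta\le\theta n$.

*Step 2: the design.* Let $b=M^{5n}$ and $\mathcal K=[b]^n$. To form $\Pi_l$, partition every line parallel to the $l$-th axis into blocks of size $M$, uniformly and independently.

The active set $\mathcal T$ contains each point independently with probability $p$.

For the seed set, label each pair (coordinate, symbol) in $[n]\times[b]$ independently, *low* with probability $p$ and *high* otherwise. The *weight* of a point is its number of high coordinates. Let $\mathcal S$ be the set of points of weight less than $h$.

If a block meets $\mathcal S$, then all its points have weight at most $h$. The mean weight is $(\alpha+2\theta)n$, so Hoeffding's inequality allows $\varepsilon=e^{-2\theta^2n}$.

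*Step 3: most points have a clean tree.* Grow a tree from a point $k$ as follows. For each node, and each direction $l$ not used on its path from the root, add as children the other $M-1$ points of its $\Pi_l$-block. Each such child has a *new symbol* in coordinate $l$. The tree has at most $(nM)^n\le M^{2n}$ nodes.

Call the tree *clean* if, in each coordinate, the new symbols differ from each other and from the symbol of the root. In a clean tree all nodes are distinct points, because the new symbol of a node occurs only in that node and its descendants.

Reveal the nodes one at a time. Until a symbol repeats, different (node, direction) pairs use different lines. Indeed, a node that has not used direction $l$ agrees with the root in coordinate $l$, so its line in that direction determines it. Hence each new symbol is uniform over at least $b-M$ values. The tree therefore fails to be clean with probability at most
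$$\frac{M^{4n}}{b-M}\le2M^{-n}.$$
Fix partitions for which at most a fraction $2M^{-n}$ of the points lack a clean tree.

*Step 4: a point with a clean tree is good.* Draw the labels, and define $\mathcal T$ from them as follows. Include the root $k$. Include each other node exactly when its new symbol is low. Include each point outside the tree independently with probability $p$. Since the tree is clean, $\mathcal T$ has the required conditional distribution.

Consider the nodes reached from the root by steps that each replace a high symbol with a low one. They all lie in $\mathcal T$, and we show by induction on weight that they are resolved.

A node of weight less than $h$ is a seed. Any other such node has at least $h$ high coordinates, and none of these directions has been used on its path. In its block in each of these directions, the other members of $\mathcal T$ are the children with a low new symbol. They have smaller weight, so they are resolved. Hence the node is resolved.

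In particular the root is resolved. Thus $\beta\le2M^{-n}$.

*Step 5: cost.* We have $\rho=1/(m_0(1-\alpha))$ and $p\ge(1-4\theta)(1-\alpha)$. Therefore
$$\frac1{phg}\le\frac{\rho}{(1-\theta)(1-4\theta)},\qquad \frac{\varepsilon K_c}{g}\le\frac{n\varepsilon K_c}{hg}\le\frac{\theta\rho}{1-\theta}.$$
Also $N_0\le M^{5n^2}\le NM^{-n}$, $N\le2N_r$, $1/m\le\rho$ and $M\ge1/\theta$. So the last term of (2) is at most $8M^{1-n}\rho N_r\le8\theta\rho N_r$.

Altogether $R^\star\le(1+O(\theta))\rho N_r$, with an absolute implied constant. Choosing $\theta$ small in terms of $\eta$ proves the theorem. $\square$

## VII. Conclusions and Future Research Directions

In a large network with any redundancy, the optimal communication cost is within a factor of $4.5$ of the cost of gradient coding, however many linear combinations are requested. The growth with $K_c$ found under the cyclic assignment, or without message splitting, is a consequence of those restrictions.

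Several questions remain open. We have not determined the exact limit of $R^\star/N_r$ for fixed $s$ and $m$. Our results do not cover small networks, or $K_c$ comparable to $N$. The number of packets is very large, so the schemes establish a limit and are not practical designs. Finally, Theorem 5 is proved only for real linear codes, and we do not know whether it holds in small characteristic or for nonlinear codes.

## Appendix: Proof of Theorem 5

Write $\mathbb E_a$ for the average over workers. We first prove a lemma by the rescaling method of Forster [15], which Dvir and Hu [16] applied to subspaces.

**Lemma 2.** Let $U_1,\dots,U_N$ be subspaces of $\mathbb R^t$ with $\mathbb E_a\dim(U_a\cap Y)\le\delta\dim Y$ for every subspace $Y$. Let $ab$ be a uniform edge of a regular graph on $[N]$ whose second largest normalized eigenvalue is at most $\lambda$, where $\lambda\ge0$. Then
$$\mathbb E_{ab}\dim(U_a\cap U_b)\le(\delta+\lambda)\,\mathbb E_a\dim U_a .$$

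*Proof.* Let the columns of $B_a$ be a basis of $U_a$, and fix $\delta'>\delta$. On the symmetric matrices $0\prec Q\preceq I$, define
$$\Phi(Q)=\delta'\log\det Q-\mathbb E_a\log\det(B_a^{\mathsf T}QB_a).$$

We claim that $\Phi$ attains its maximum. Take any sequence with $\det Q\to0$. Order the eigenvalues as $q_1\ge\dots\ge q_t$, and pass to a subsequence whose orthonormal eigenbases converge to $e_1,\dots,e_t$. Write $B_a$ in this limiting basis, and let $I_a$ index the rows that are independent of the earlier rows. For every $j$,
$$\mathbb E_a|\{i\in I_a:i>j\}|=\mathbb E_a\dim\big(U_a\cap\langle e_{j+1},\dots,e_t\rangle\big)\le\delta(t-j).$$
By the Cauchy–Binet formula, eventually $\det(B_a^{\mathsf T}QB_a)\ge c\prod_{i\in I_a}q_i$ for a constant $c>0$. Summation by parts gives
$$\Phi(Q)\le(\delta'-\delta)\log\det Q+O(1)\to-\infty,$$
which proves the claim.

At a maximizer $Q$, let $P_a$ be the orthogonal projection onto $Q^{1/2}U_a$, and let $\bar P=\mathbb E_aP_a$. For a unit vector $v$ and small $\tau\ge0$, the matrix $Q^{1/2}(I-\tau vv^{\mathsf T})Q^{1/2}$ is feasible. Differentiating at $\tau=0$ gives $v^{\mathsf T}\bar Pv\le\delta'$. Applying the eigenvalue bound to each matrix entry,
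$$\mathbb E_{ab}\dim(U_a\cap U_b)\le\mathbb E_{ab}\operatorname{tr}(P_aP_b)\le\operatorname{tr}\bar P^2+\lambda\,\mathbb E_a\operatorname{tr}P_a^2\le(\delta'+\lambda)\,\mathbb E_a\dim U_a .$$
Let $\delta'\to\delta$. $\square$

We now prove the theorem. Give color $i$ to the edges of the $i$-th subgraph. Let $\mathbf F_0$ request, for each color, the sum of the messages of that color. For almost every $\mathbf F$, both $\mathbf F$ and $\mathbf F_0-\mathbf F$ have schemes of cost at most $R$. Running both, with a common $L$, computes $\mathbf F_0$ with average answer length at most $rL$, where $r=2R/N_r$.

From now on, divide all dimensions by $L$. The output space is $V_1\oplus\dots\oplus V_{K_c}$, with $\dim V_i=1$. Fix one linear decoder, and let $U_a$ be the image of the map it applies to the answer of worker $a$. Then $\mathbb E_a\dim U_a\le r$. Varying a single message shows that
$$V_i\subseteq U_a+U_b\quad\text{for every edge $ab$ of color $i$.}\tag{4}$$

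Put $\delta=1/(4\sqrt{K_c})$, $Z_i=V_1\oplus\dots\oplus V_i$ and $u(Y)=\mathbb E_a\dim((U_a+Y)/Y)$. For $Y\supseteq Z_i$, let
$$\varphi_i(Y)=\delta\dim(Y/Z_i)+u(Y),$$
and let $\varphi_i^\star$ be its minimum. Since $\varphi^\star_0\le r$ and $\varphi^\star_{K_c}=0$, some $i$ has $\varphi^\star_{i-1}-\varphi^\star_i\le r/K_c$.

Let $Y$ minimize $\varphi_{i-1}$, and put $Y'=Y+V_i$. Define
$$y=\dim(Y'/Y)\le1,\qquad x=u(Y)-u(Y')\ge0,\qquad \gamma=\varphi_i(Y')-\varphi^\star_i\ge0 .$$
Then
$$\delta(1-y)+x+\gamma=\varphi^\star_{i-1}-\varphi^\star_i\le r/K_c .\tag{5}$$

Let $Y''\supseteq Y'$ minimize $2\delta\dim(Y''/Y')+u(Y'')$, and put $x'=u(Y')-u(Y'')$. Minimality gives $x'\ge2\delta\dim(Y''/Y')$. Hence
$$\gamma\ge\varphi_i(Y')-\varphi_i(Y'')\ge x'/2 .$$
Minimality also shows that the images $\bar U_a$ of the $U_a$ modulo $Y''$ satisfy the hypothesis of Lemma 2, with $2\delta$ in place of $\delta$.

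For an edge $ab$ of color $i$, (4) shows that $(U_a+U_b+Y)/Y$ contains $Y'/Y$, which vanishes modulo $Y''$. Therefore
$$\dim\frac{U_a+Y}{Y}+\dim\frac{U_b+Y}{Y}\ \ge\ y+\dim\bar U_a+\dim\bar U_b-\dim(\bar U_a\cap\bar U_b).$$
Averaging over these edges and applying Lemma 2 gives
$$y\le2(x+x')+(2\delta+\lambda)r\le2x+4\gamma+(2\delta+\lambda)r .$$
Finally, by (5) and $\delta\le1/4$,
$$1\le(1-y)+2x+4\gamma+(2\delta+\lambda)r\le\Big(\frac1{\delta K_c}+2\delta+\lambda\Big)r\le\Big(\lambda+\frac5{\sqrt{K_c}}\Big)r .$$
Substituting $r=2R/N_r$ proves the theorem. $\square$
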